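\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\suc}{succ}

\title{\LARGE\bf Correlated Equilibria in Polynomial Games:\\ Simulation and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing an $\epsilon$-correlated equilibrium of a polynomial game, with $\epsilon$ given in binary, is UEOPL-hard. This holds for two players who each choose one number in $[-1,1]$, with no bound imposed on the support. Even estimating the payoff of some correlated equilibrium to within a constant is as hard as Sink-of-Verifiable-Line. Under cryptographic assumptions, this rules out the provably efficient algorithm sought by Stein, Parrilo, and Ozdaglar. The main tool is a construction which forces a mediator to pass information from one recommendation to another.
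\end{abstract}

\section{Introduction}

Correlated equilibria \cite{aumann} of a finite game can be found by linear programming, whereas finding a Nash equilibrium is PPAD-complete \cite{dgp,cdt}. Two-player zero-sum games can also be solved by linear programming. Their tractability survives the passage to polynomial games, in which strategies lie in $[-1,1]$ and utilities are polynomials: the linear program becomes a semidefinite program \cite{parrilo}.

Stein, Parrilo, and Ozdaglar \cite{spo} investigated whether the same is true of correlated equilibria. They gave three convergent approximation methods. For two players and normalized coefficients, the simplest finds an $\epsilon$-correlated equilibrium in time polynomial in $1/\epsilon$. The other two are faster in practice but came without bounds on their rates. Finding a provably efficient algorithm for a sample correlated equilibrium was left open. To match linear programming, such an algorithm should run in time polynomial in the size of the coefficient lists and in $\log(1/\epsilon)$.

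There were reasons to expect one. The correlated equilibria form a convex set, their existence follows from duality \cite{hs}, and a best response only requires maximizing a univariate polynomial. Moreover, the recent hardness theorems for correlated equilibria \cite{adf1,adf2,chps} all use strategy sets of growing dimension.

We show that one dimension and two players are enough for hardness. The relevant complexity class is UEOPL \cite{fgms}, a subclass of PPAD which contains the P-matrix linear complementarity problem and the unique sink orientation problem. It also captures Sink-of-Verifiable-Line, which is hard under cryptographic assumptions \cite{bpr}. The appendix reviews these notions, and Table \ref{tab} summarizes the resulting picture.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|}
 & Nash equilibrium (zero sum) & correlated equilibrium\\ \hline
Finite games & LP & LP\\ \hline
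Polynomial games & SDP \cite{parrilo} & UEOPL-hard (Theorem \ref{thm:main})\\ \hline
\end{tabular}
\caption{Computing one equilibrium of a two-player game to high accuracy.}
\label{tab}
\end{table}

\paragraph{Contributions} We prove a simulation theorem and then apply it.
\begin{itemize}
\item First, we show that two players with scalar strategies can simulate a network of agents in an unexpectedly strong sense (Theorem \ref{thm:network}). In every correlated equilibrium, each agent performs its task almost as well as any earlier agent of the same player could, using that earlier agent's information. This limits the mediator's usual freedom to keep an agent uninformed.
\item Second, we prove that finding a finitely supported $\epsilon$-correlated equilibrium of a two-player polynomial game is UEOPL-hard (Theorem \ref{thm:main}). For Sink-of-Verifiable-Line we obtain more: \emph{every} $\epsilon$-correlated equilibrium, finitely supported or not, reveals a bit of the answer through its expected utility. Describing equilibria by moments, samplers, or semidefinite programs therefore does not remove the difficulty.
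\end{itemize}
The degrees of our games grow polynomially and $\epsilon$ is exponentially small. The latter is unavoidable in view of the discretization method of \cite{spo}. We do not prove PPAD-hardness.

\paragraph{Related literature} The closest results concern correlated equilibria with large strategy sets.
\begin{itemize}
\item Stein, Ozdaglar, and Parrilo show that finitely many moments cannot characterize the correlated equilibria of a polynomial game \cite{sop}. This is a statement about the whole equilibrium set and leaves open the cost of finding one element.
\item Papadimitriou and Roughgarden \cite{pr} compute correlated equilibria efficiently in many succinct games with polynomially many actions per player. Discretizing an interval to accuracy $\epsilon$ produces too many actions for this method when $\epsilon$ is written in binary.
\item Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang reduce contraction fixed points to correlated equilibria of concave games \cite{adf1}. In \cite{adf2} they prove PPAD-hardness for concave games on $[0,1]^d$ and multilinear games on polytopes, for any prescribed polynomial support bound, and note an extension to samplers with bounded support. Cheval, Horn, Paul, and Shirmohammadi \cite{chps} treat extensive-form games with a quadratic support bound. The class in these last two papers is larger than ours. Our theorem needs only scalar strategies, and its second part constrains all equilibria regardless of support.
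\end{itemize}
We also borrow several techniques from complexity theory.
\begin{itemize}
\item Using high-stakes matching pennies to let one player represent many agents is standard for Nash equilibria \cite{dgp,cdt}. We add unequal stakes and a pair of departure functions whose matching pennies gains cancel.
\item Searching a line by repeated halving underlies the pebbling argument of \cite{bpr} and the hardness of discrete contraction in \cite{fgms}. Encoding a circuit by one integer equation is the usual device behind the hardness of subset sum \cite{karp}.
\end{itemize}

Section \ref{sec:sim} defines the games and proves the simulation theorem. Section \ref{sec:hard} states and proves the hardness theorem. We end with open problems.

\section{Simulating Networks of Agents}\label{sec:sim}

In this section we reduce a flexible class of many-agent problems to polynomial games. Input numbers are rational and written in binary. Polynomials are given by full coefficient lists. All functions and measures are Borel.

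\subsection{Polynomial Games}

\begin{definition}
A two-player \textbf{polynomial game} has strategy sets $[-1,1]$ and polynomial utilities $u_1,u_2$. A probability measure $\pi$ on strategy pairs is an \textbf{$\epsilon$-correlated equilibrium} if
\[
\int [u_i(\zeta(s_i),s_{-i})-u_i(s)]\,d\pi(s)\le\epsilon
\]
for both players $i$ and every \textbf{departure function} $\zeta$ from the strategy set of $i$ to itself.
\end{definition}

By averaging, the inequality also holds for randomized departure functions. We use the same equilibrium notion for the following games.

\begin{definition}
A \textbf{piecewise set} is a finite disjoint union of compact intervals, called \textbf{modes}. A point of it consists of a mode and a real coordinate. A function of two such points is \textbf{piecewise polynomial} if for each pair of modes it is an explicitly given polynomial in the two coordinates. A \textbf{piecewise game} is a two-player game with such strategy sets and utilities.
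\end{definition}

\begin{proposition}\label{prop:embed}
Given a piecewise game and $\epsilon>0$, one can construct in polynomial time a polynomial game in which each strategy $s\in[-1,1]$ stands for a lottery over the original strategies. Drawing these lotteries independently turns every $\epsilon/2$-correlated equilibrium of the polynomial game into an $\epsilon$-correlated equilibrium of the piecewise game. Each lottery has one atom in each mode, whose location and probability are polynomials in $s$.
\end{proposition}

\begin{proof}
Suppose a player has $k$ modes, and divide $[0,1]$ into $k$ equal cells. Let $w_j(s)$ be the probability that $Z/d$ lies in the $j$th cell, where $Z$ is binomial with parameters $d$ and $(1+s)/2$. The $w_j$ are nonnegative on $[-1,1]$, have degree at most $d$, and sum to one. Let
\[
p(s)=\tfrac12\bigl(1+\cos(7k\arccos s)\bigr),
\]
a polynomial of degree $7k$ with values in $[0,1]$. The lottery of $s$ chooses mode $j$ with probability $w_j(s)$ and then the point at relative position $p(s)$ in that mode. Define the new utilities as expectations over the two lotteries. They are polynomials.

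The set of $s$ for which $(1+s)/2$ is in the middle half of cell $j$ is an interval of length $1/k$. On it $p$ takes every value in $[0,1]$, because $7>2\pi$. Also $1-w_j\le 2e^{-d/(8k^2)}$ there, by Hoeffding's inequality. Thus every original strategy can be played with failure probability at most $2e^{-d/(8k^2)}$, and choosing the least suitable $s$ makes this encoding measurable.

A player can imitate a departure function $\zeta$ of the piecewise game by drawing his own lottery, applying $\zeta$, and encoding the result. If the utilities are bounded in absolute value by $U$, he loses at most $4Ue^{-d/(8k^2)}$ in doing so. A polynomially large $d$ makes this at most $\epsilon/2$.
\end{proof}

\subsection{Networks}

\begin{definition}
A \textbf{network} consists of agents $1,\dots,J$, each assigned to side $1$ or side $2$. Agent $\alpha$ has a piecewise action set $X_\alpha$ and a piecewise polynomial payoff $u_{\alpha\gamma}(x_\alpha,x_\gamma)$ against each agent $\gamma$ on the other side.

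A \textbf{local family} consists of a distribution $\mu_\alpha$ on each $X_\alpha$ and one coupling $\mu_{\alpha\gamma}$ of $\mu_\alpha$ and $\mu_\gamma$ for each unordered pair on opposite sides. It is \textbf{$\delta$-stable} if
\begin{equation}\label{eq:stable}
\sum_\gamma\int u_{\alpha\gamma}(\psi(x_\beta),x_\gamma)\,d\mu_{\beta\gamma}
\le\sum_\gamma\int u_{\alpha\gamma}(x_\alpha,x_\gamma)\,d\mu_{\alpha\gamma}+\delta
\end{equation}
for all agents $\beta\le\alpha$ on the same side and all $\psi:X_\beta\to X_\alpha$.
\end{definition}

For $\beta=\alpha$ this is the usual incentive constraint. For $\beta<\alpha$ it says that $\beta$ could not do the job of $\alpha$ appreciably better than $\alpha$ does.

\begin{example}
Suppose $x_\beta=x_\gamma$ almost surely under $\mu_{\beta\gamma}$. Let $\alpha>\beta$ choose from the same interval, with sole payoff $-(x_\alpha-x_\gamma)^2$. The usual incentive constraint allows $x_\alpha$ to be the constant $\E x_\gamma$. Stability forces $\E(x_\alpha-x_\gamma)^2\le\delta$.
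\end{example}

\begin{theorem}\label{thm:network}
Given a network and $\delta>0$, one can construct in polynomial time a piecewise game and $\epsilon>0$ with the following properties. A strategy of player $i$ names an agent $\alpha$ and, if $\alpha$ is on side $i$, an action in $X_\alpha$. In every $\epsilon$-correlated equilibrium, each player names each agent with probability within $\delta$ of $1/J$. Moreover, the conditional distributions $\mu_\alpha$ of the actions extend to a $\delta$-stable local family.
\end{theorem}

\begin{proof}
After scaling down the payoffs and $\delta$, assume $|u_{\alpha\gamma}|\le1$. For a small $\theta>0$ put $\kappa_\alpha=\theta^{J+1-\alpha}$ and $\epsilon=\theta^{J+1}$. When player $1$ names $\alpha$ and player $2$ names $\gamma$, their utilities are
\[
\one[\alpha=\gamma]+\kappa_\alpha u_{\alpha\gamma}
\qquad\text{and}\qquad
-\one[\alpha=\gamma]+\kappa_\gamma u_{\gamma\alpha}.
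\]
The second terms are omitted unless $\alpha$ is on side $1$ and $\gamma$ is on side $2$. Let $\pi$ be an $\epsilon$-correlated equilibrium.

Let $p_i(\cdot\mid s_i)$ be the conditional distribution of the agent named by the opponent of $i$. Player $1$ can switch to the most likely name and player $2$ to the least likely. Adding these two incentive constraints gives
\[
\E\bigl[\max p_1-1/J\bigr]+\E\bigl[1/J-\min p_2\bigr]\le6\theta.
\]
Both integrands are nonnegative, so $\E|p_i(\gamma\mid s_i)-1/J|\le6J\theta$ for all $i$ and $\gamma$. In particular each name has probability within $6J\theta$ of $1/J$.

For $\alpha$ on side $1$ and $\gamma$ on side $2$, let $\pi_{\alpha\gamma}$ be the restriction of $\pi$ to this pair of names. The marginals of $J^2\pi_{\alpha\gamma}$ are within $O(J^3\theta)$ of $\mu_\alpha$ and $\mu_\gamma$ in total variation. Normalize this measure and correct each marginal by a maximal coupling. This gives a coupling $\mu_{\alpha\gamma}$ within $O(J^3\theta)$ of $J^2\pi_{\alpha\gamma}$.

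Now take $\beta<\alpha$ on side $1$ and $\psi:X_\beta\to X_\alpha$. Consider two departure functions. Player $1$ replaces $(\beta,x)$ by $(\alpha,\psi(x))$, and replaces any strategy naming $\alpha$ by a fixed strategy naming $\beta$. Player $2$ simply exchanges the names $\alpha$ and $\beta$, neither of which earns him a network payoff.

A transposition is its own inverse, so the two departures change the indicator of a match in exactly the same way. Their matching pennies gains therefore cancel. Adding the two incentive constraints leaves
\[
\kappa_\alpha\sum_\gamma\left(\int u_{\alpha\gamma}(\psi(x_\beta),x_\gamma)\,d\pi_{\beta\gamma}-\int u_{\alpha\gamma}\,d\pi_{\alpha\gamma}\right)
\le2\kappa_\beta+2\epsilon\le4\theta\kappa_\alpha.
\]
For $\beta=\alpha$ the left side is at most $\epsilon\le\theta\kappa_\alpha$ directly. Multiplying by $J^2/\kappa_\alpha$ yields \eqref{eq:stable} with error $O(J^4\theta)$. Side $2$ is handled in the same way. It remains to take $\theta$ to be a small constant multiple of $\min\{\delta,1\}/J^4$.
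\end{proof}

\section{Hardness of Computing Correlated Equilibria}\label{sec:hard}

We reduce from the following problem.

\begin{definition}
An instance of \textsc{Line} has \textbf{vertices} $v\in\{0,1\}^{n_0}$, in which $K$ designated bits encode an \textbf{index}. It provides a circuit which accepts some vertices, an accepted vertex $v_0$ of index $0$, and a circuit $\suc$. The latter maps each accepted vertex of index $i<2^K-1$ to an accepted vertex of index $i+1$. A solution is either a \textbf{sink}, meaning an accepted vertex of index $2^K-1$, or a \textbf{collision}, meaning two distinct accepted vertices with the same index.
\end{definition}

The appendix shows that every problem in UEOPL reduces to \textsc{Line}, and that Sink-of-Verifiable-Line reduces to instances without collisions.

\begin{theorem}\label{thm:main}
Both of the following constructions can be carried out in polynomial time.
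\begin{enumerate}
\item From an instance of \textsc{Line}, construct a two-player polynomial game and $\epsilon>0$ with this property: given a list of rational points which supports an $\epsilon$-correlated equilibrium, one can solve the instance in time polynomial in its size and that of the list.
\item From an instance without collisions and a bit position, construct a two-player polynomial game with $|u_i|\le1$ on $[-1,1]^2$ and $\epsilon>0$ with this property: every $\epsilon$-correlated equilibrium $\pi$ has $\int u_1\,d\pi\ge 2/5$ if that bit of the sink is $1$, and $\int u_1\,d\pi\le 1/10$ if it is $0$.
\end{enumerate}
\end{theorem}

The proof uses a machine which reads guesses for vertices at distances $2^{K-1},2^{K-2},\dots,1$ ahead of its current vertex, and advances whenever a guess is valid. If some guess is invalid, the machine ends just before the vertex that the last invalid guess should have been. It can then compute the correction.

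A network will simulate this machine and reward the guessing agents for moving toward the corrections. Agents cannot be made to agree exactly on a guess which is free to move. We therefore first design a machine which tolerates small disagreements.

\subsection{A Robust Machine}

Let $n$ denote the size of the instance. We identify bit strings with integers, least significant bit first.

Assume the accepting circuit consists of NAND gates. The equation $x+x'+2x''-x'''=2$ in bits forces $x''=\mathrm{NAND}(x,x')$ and determines $x'''$. Write such an equation for each gate, and add equations saying that the output is $1$ and that the index bits encode a given number $g$. Each residual has absolute value at most $3$. Weighting the equations by distinct powers of $4$ thus gives one equivalent equation
\begin{equation}\label{eq:sum}
b_0(g)+\sum_{k=1}^m b_kw_k=0,\qquad w\in\{0,1\}^m,
\end{equation}
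where signs are chosen so that $b_0(g)\ge0$. Its solutions correspond bijectively to the accepted vertices $v$ of index $g$. The solution $w(v)$ begins with the $n_0$ bits of $v$ and is computable from $v$ in polynomial time.

The machine has a register of $N$ bits and runs for $T\ge N$ steps. Both numbers are polynomial in $n$ and are determined by the program below. Put
\[
R=(K+2)T,\qquad H=5R,\qquad Y=8R,\qquad \ell(h)=\min\{N,n_0+h\}.
\]
The number of steps in the program does not depend on $R$, $H$, or $Y$.

\begin{definition}
A \textbf{live configuration} is a tuple of integers $\omega=(\lambda,h,y,q,a)$ with
\[
1\le\lambda\le R,\qquad 0\le h\le H,\qquad |y|\le Y,\qquad 0\le a<2^{\ell(h)},
\]
where the control state $q$ ranges over a set of constant size containing $-1,0,1$. There is one further configuration $\bot$, for which $\lambda=0$.

Two configurations are \textbf{close} if $|\lambda-\lambda'|\le1$ and, when both are live,
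\[
|h-h'|\le1,\qquad |y-y'|\le1,\qquad q=q',\qquad a\equiv a'\pmod{2^{\ell(\min\{h,h'\})}}.
\]
We call $\omega$ a \textbf{blur} of $\omega'$ if they are close, $\lambda\le\lambda'$, and, when $\omega$ is live, $h\le h'$ and $y\le y'$.
\end{definition}

Two blurs of one configuration are close. Conversely, any nonempty set of pairwise close configurations has a common blur. If the set contains $\bot$, take $\bot$. Otherwise take the minima of $\lambda$, $h$, and $y$, and the values of $q$ and $a$ in a member with minimal $h$.

Step $t$ of the program is a map $\phi_t$ from configurations at time $t-1$ to configurations at time $t$. Some steps also take an input. Every step fixes $\bot$, returns $\bot$ if it sets $\lambda$ to zero, and reduces the register $a$ modulo $2^{\ell(h)}$ for the new $h$.

An \textbf{ordinary step} sets $h=H$, shifts the top bit out of the $N$-bit register, and shifts in a new bottom bit. The new bit and control state are functions of $t$, $q$, and the old top bit. In $N$ such steps the register makes a full rotation, during which chosen bits can be read or overwritten. A circuit can thus be evaluated gate by gate in polynomially many ordinary steps. This is the meaning of ``compute'' below. Choose $N$ large enough to provide workspace for these circuits, and so that the left side of \eqref{eq:sum} always has absolute value less than $2^{N-2n_0}$.

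\begin{algorithm}\label{alg}
Start from $(R,H,0,0,0)$, idle for one step, and compute $a=v_0$. Then perform \textbf{levels} $j=1,\dots,K$. Level $j$ starts with a vertex $v$ in the register. Its \textbf{goal} $g$ is the index of $v$ plus $2^{K-j}$.
\begin{itemize}
\item \emph{Prepare.} Compute $a=v+2^{2n_0}b_0(g)$.
\item \emph{Read.} For $k=1,\dots,m$:
\begin{itemize}
\item Set $y$ equal to input $(j,k)$, an integer in $[-Y,Y]$.
\item For $r=N,N-1,\dots,0$, in one step each, set $h=\min\{h,\max\{r,|y|-R\}\}$.
\item If $y>0$, add $2^{2n_0}b_k+\one[k\le n_0]2^{n_0+k-1}$ to $a$.
\end{itemize}
\item \emph{Decide.} Let $p=h-N$ if $h>N$ and $a<2^{2n_0}$, and let $p=0$ otherwise. In one step set $\lambda=\min\{\lambda,|p-R|\}$ and $q=\one[p>R]$. This value of $q$ is the \textbf{decision}. The time just before this step is the \textbf{decision time}. When $p>0$, the \textbf{candidate} is $\lfloor a/2^{n_0}\rfloor$.
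\item \emph{Clean up.} For $r=N,N-1,\dots,0$, set $h=\min\{h,r\}$ if $q=0$. Then compute the new register value, which is $a$ if $q=0$ and $\lfloor a/2^{n_0}\rfloor$ if $q=1$.
\end{itemize}
Let $v$ be the vertex held after level $K$. For each $(j,k)$ in turn, perform a computation which leaves $a=v$ and
\[
q=\begin{cases}2w_k(\suc v)-1&\text{if the lowest zero bit of the index of $v$ has place value $2^{K-j}$,}\\0&\text{otherwise.}\end{cases}
\]
This value is the \textbf{signal} for $(j,k)$, and the end of its computation is its \textbf{signal time}. Finally, copy a designated bit of $v$ into $q$ and idle, so that this last idle period covers at least $99\%$ of all times.
\end{algorithm}

Number the inputs $c=1,\dots,D$ in the order in which they are read, where $D=Km$. We also write $c=(j,k)$. Let $t_c$ be the step which reads input $c$.

A \textbf{run} is a sequence of configurations which starts at the initial one and in which $\omega_t$ is a blur of $\phi_t(\omega_{t-1})$, for some choice of inputs. A configuration is \textbf{reachable} at time $t$ if it occurs at that time in a run. Along a run $\lambda$ never increases, and blurring reduces each counter by at most $T$ in total.

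\begin{lemma}\label{lem:machine}
The following hold in any run for as long as it is live.
\begin{enumerate}
\item If $p>0$ at level $j$, then the candidate $v'$ is accepted and its index is the goal. Input $(j,k)$ has sign $2w_k(v')-1$ and absolute value at least $2T$.
\item Let $v'$ be an accepted vertex whose index is the goal of level $j$. If $(2w_k(v')-1)y\ge6R$ at time $t_{(j,k)}$ for every $k$, then $p\ge2R$ at level $j$.
\item The vertex held after level $j$ is accepted. Its index consists of the first $j$ decisions followed by zeros, most significant bit first.
\item From the start of level $j$ onward, the time and the current configuration determine the goal of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
During reading $h$ does not increase. If $h>N$ at the decision time, no register bits have been discarded by truncation, and
\[
a\equiv v+2^{n_0}\sum_{k\le n_0}2^{k-1}w_k+2^{2n_0}\Bigl(b_0(g)+\sum_kb_kw_k\Bigr)\pmod{2^N},
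\]
where $w_k$ records whether the $k$th addition was made. Hence $a<2^{2n_0}$ exactly when \eqref{eq:sum} holds. Also $h>N$ requires $|y|>R$ at every step with $r=0$. Since $y$ stays within $T$ of the input and $R\ge3T$, this proves part 1.

In part 2 we have $|y|-R\ge5R-T$ at all truncation steps, so $h\ge5R-2T$ at the decision time. The additions spell $w(v')$. Thus $p\ge5R-3T\ge2R$.

Decision $0$ truncates the register to its low $n_0$ bits, which still hold $v$. Decision $1$ requires $h>N+R$, so the candidate survives the clean-up. Part 3 follows by induction.

At any time from the start of level $j$, either the low $n_0$ bits hold the current vertex, or a computation is in progress which will put the current or next vertex there. The outcome of that computation is determined by $t$, $q$, and $a$. The leading $j-1$ index bits of this vertex determine the goal, which proves part 4.
\end{proof}

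Note that a decision with $p=0$ or $p\ge2R$ does not reduce $\lambda$.

\begin{lemma}\label{lem:close}
Each $\phi_t$ maps close reachable configurations to close configurations, provided their inputs, if any, differ by at most one.
\end{lemma}

\begin{proof}
If one configuration is $\bot$, the other has $\lambda\le1$ and the claim is immediate. Assume both are live.

At an ordinary step their registers are equal. Indeed both have full length, except just after the truncation for decision $0$, when both have $h=0$. Reading an input preserves closeness. So does truncation, since the new $h$ is a $1$-Lipschitz function of $(h,y)$ in the maximum norm.

At an addition the only problem is that one configuration might have $y=1$ and the other $y=0$. In that case the preceding step set $h=0$ in both. The number added is a multiple of $2^{n_0}$, so it has no effect.

At a decision, either both values of $h$ are at least $N$ and the registers agree, or both are at most $N$ and $p=p'=0$. Hence $|p-p'|\le1$, and the new values of $\lambda$ differ by at most one. If both results are live, neither $p$ nor $p'$ equals $R$, so the decisions agree.
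\end{proof}

\subsection{The Network}

There is an agent $(t,c)$ for each time $0\le t\le T$ and each \textbf{column} $1\le c\le D$. Sides alternate with $t$, and agents are ordered by $t$ with ties broken arbitrarily. Every column simulates the whole machine, and column $c$ is responsible for input $c$.

Let $B=2^\nu$, where $\nu$ is a sufficiently large polynomial in $n$, and set
\[
S_t=B^{T+1-t},\qquad \tau=16Y(T+2)\nu,\qquad M=2\tau Y,\qquad
\eta=\frac1{10MS_0^2},\qquad\delta=\frac\eta B.
\]
Below, $C$ denotes a quantity which is at most $2^{\mathrm{poly}(n)}$ and is \emph{independent of $\nu$}. Its value may change from line to line. Since $M$ is linear in $\nu$, we can choose $\nu$ to make each quantity $CM^2/B$ below less than $1/1000$.

An action consists of a configuration and a \textbf{guess} $z\in\{-M,\dots,M\}$, except that the register is now a real number. Precisely, a mode specifies $z$, the entries $\lambda,h,y,q$, and a bit length $b\le\ell(h)$. The real coordinate $a$ ranges over $[2^{b-1},2^b-1]$, or over $\{0\}$ if $b=0$. There are also modes $(\bot,z)$, with $a=0$. The number of modes is polynomial. The configuration of an action is obtained by rounding $a$ to a nearest integer $[a]$, and we write $\|a\|=|a-[a]|$. Agents with $t\le1$ are restricted to the initial configuration.

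An action $x$ at time $t$ \textbf{follows} an action $x'$ of agent $(t-1,c')$ if its configuration is a blur of $\phi_t$ applied to the configuration of $x'$. If $t=t_{c'}$, the input used must be $\lfloor z'/(2\tau)\rfloor$. At other input steps any input may be used.

\begin{lemma}\label{lem:loss}
For any two agents at times $t-1$ and $t$, one can construct a piecewise polynomial \textbf{loss} $L(x',x)$ of degree at most ten, with $0\le L\le C$, such that
\begin{enumerate}
\item $\one[x\text{ does not follow }x']+\|a\|^2\le C(L+\|a'\|^2)$;
\item $L\le C\|a'\|^2$ if the configuration of $x'$ is reachable, $x$ follows $x'$, and $a$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The mode of $x'$ determines its top register bit and whether $[a']<2^{2n_0}$. Thus all conditions for following, except the condition on the new register, depend only on the two modes. If they fail, put $L=1$. If they hold and $x$ has configuration $\bot$, put $L=0$.

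Otherwise the remaining condition is $[a]\equiv\xi[a']+e\pmod{2^\ell}$. Here $\ell=\ell(h)$, and the modes determine $\xi\in\{1,2\}$ and $0\le e<2^\ell$. Put
\[
L=\prod_{k=0}^4\bigl(a-\xi a'-e+k2^\ell\bigr)^2.
\]
All factors except the smallest are at least $1/4$. Hence for some $k$,
\[
\bigl|a-(\xi[a']+e-k2^\ell)\bigr|\le16\sqrt L+2\|a'\|.
\]
This bounds $\|a\|$. It also implies that $x$ follows $x'$ whenever the right side is below $1/2$, which proves part 1.

From a reachable configuration, one step lowers $\ell(h)$ by at most one. Indeed, truncation with $r=N$ leaves $\ell(h)$ unchanged, and each subsequent cap on $h$ is at least the previous cap minus one. Blurring lowers $\ell(h)$ by at most one more. Since $\xi=2$ occurs only with $\ell=N$, we have $0\le\xi[a']+e<5\cdot2^\ell$ in part 2. One factor of $L$ then equals $\xi^2\|a'\|^2$, and the others are at most $C$.
\end{proof}

The payoff of agent $(t,c)$ has three parts.
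\begin{itemize}
\item It pays the loss $L$ against every agent at time $t-1$.
\item For $t\ge t_c-1$ there is a \textbf{tie} between $(t-1,c)$ and $(t,c)$. If both are live, each pays $\eta V_t(|z-z'|)$, where
\[
V_t(\Delta)=\sum_{k=0}^{\Delta-1}f_t(k),\qquad
f_t(k)=\min\left\{S_t,\ \frac1B\Bigl(1+\frac1{8Y}\Bigr)^{k-\tau/2}\right\}.
\]
The tie is \textbf{broken} if both are live and $|z-z'|>\tau$.
\item Column $c=(j,k)$ has two \textbf{rewards}. Its agent at the decision time of level $j$ receives $\eta|z|$ if it is live and $p>0$. Its agent at the signal time for $c$ receives $\eta qz$ if it is live and $q=\pm1$. In these cases the reward is \textbf{active}. Each reward is included in the agent's payoff against its predecessor in the column.
\end{itemize}
The ties and rewards of any one agent total at most $5MS_0\eta=1/(2S_0)$ in absolute value. The network can be written down in polynomial time.

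\subsection{Analysis of Stable Families}

Fix a $\delta$-stable local family. It need not come from a joint distribution of all actions. Along one column, however, we can glue consecutive couplings into a Markov chain. We call this chain the \textbf{path} of the column. A path is \textbf{good} if each action follows its predecessor and no tie is broken. The configurations on a good path form a run.

\subsubsection{Paths are runs}

Suppose each agent in a column chooses a sign $\sigma=\pm1$ as a function of its action. Let $d=M-\sigma z\in[0,2M]$, and consider the departure which replaces $z$ by $z+\sigma$ with probability $d/(2M)$. This does not affect the losses paid by that agent.

Multiply the resulting unilateral gains by $2M/\eta$. Let $G_t$ be the sum of the two gains on the tie between times $t-1$ and $t$, and let $G$ be the sum of the gains in the two rewards. Adding the constraints \eqref{eq:stable} with $\beta=\alpha$ along the column gives
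\begin{equation}\label{eq:push}
\sum_t\E G_t+\E G\le 2M(T+1)/B.
\end{equation}
We always have $G\ge-4M$ and $G_t\ge-4MS_t$. Also $G_t=0$ unless both agents are live.

\begin{lemma}\label{lem:tie}
If both agents of a tie use the same sign, then
\[
G_t\ge S_t\one[\text{the tie is broken}]-4M/B.
\]
Consequently the tie between times $t-1$ and $t$ is broken with probability at most $CM/S_t$.
\end{lemma}

\begin{proof}
Assume both agents are live. Order them so that $d\ge d'$, and let $\Delta=d-d'=|z-z'|$. If $\Delta=0$, then $G_t=-2df_t(0)\ge-4M/B$. Otherwise
\[
G_t=df_t(\Delta-1)-d'f_t(\Delta)\ge f_t(\Delta-1)\Bigl(\Delta-\frac{d'}{8Y}\Bigr)\ge f_t(\Delta-1)\Bigl(\Delta-\frac\tau2\Bigr).
\]
For $\Delta\le\tau/2$ we have $f_t(\Delta-1)\le1/B$, and for larger $\Delta$ the bound is nonnegative. For $\Delta>\tau$ we have $f_t(\Delta-1)=S_t$, because $(1+1/(8Y))^{\tau/2}\ge B^{T+2}$. This proves the inequality. The probability bound follows from \eqref{eq:push} with $\sigma\equiv1$.
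\end{proof}

Let $E_t$ be the sum of two kinds of errors up to time $t$: the expectations $\E\|a\|^2$ over all agents, and the probabilities of not following over all pairs of agents at consecutive times.

\begin{lemma}\label{lem:run}
For $1\le t\le T$ we have $E_t\le CM/S_{t-1}$. In particular, each path is good except with probability $CM/B$.
\end{lemma}

\begin{proof}
We have $E_1=0$. Fix $t\ge2$ and an agent $\alpha$ at time $t$. At most one of the steps $t-1$ and $t$ reads an input. Let $c^*$ be the number of that input, or $1$ if there is none. We show that $\beta=(t-2,c^*)$ could do the job of $\alpha$ with small loss.

Suppose $\beta$ has an action $x''$ with a reachable configuration and guess $z''$. By the choice of $c^*$, the configurations of all actions following $x''$ are blurs of a single configuration. They are therefore reachable and pairwise close. Apply $\phi_t$ to all of them. If an input is needed, use every value $\lfloor z'/(2\tau)\rfloor$ coming from a guess with $|z'-z''|\le\tau$. These values differ by at most one. By Lemma \ref{lem:close} the results are pairwise close, so they have a common blur. Let $\psi(x'')$ be this blur, with an integer register and guess $0$. Define $\psi$ arbitrarily on other actions.

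Then $\psi(x'')$ follows the action $x'$ of an agent $(t-1,c')$ unless one of three events occurs:
\begin{itemize}
\item the configuration of $x''$ is unreachable;
\item $x'$ does not follow $x''$;
\item $t=t_{c'}$, so that $c'=c^*$, and the tie between $x''$ and $x'$ is broken.
\end{itemize}
The first two have probability at most $E_{t-1}$ each. The third has probability at most $CM/S_{t-1}$. By part 2 of Lemma \ref{lem:loss}, the total expected loss of $\psi(x'')$ is at most $C(E_{t-1}+M/S_{t-1})$.

By \eqref{eq:stable}, the expected loss of $\alpha$ exceeds this by at most $\delta+1/S_0$. Part 1 of Lemma \ref{lem:loss} now gives
\[
E_t\le C(E_{t-1}+M/S_{t-1}).
\]
The $S_t$ decrease, and $TC^T$ is again of the form $C$. This proves the bound on $E_t$. The last claim follows from this bound and Lemma \ref{lem:tie}.
\end{proof}

\subsubsection{Guesses are correct}

A live action at a decision time with $p>0$ \textbf{exhibits} its candidate. A live action at a signal time whose rounded register is a vertex $v$ exhibits $v$ if its index is $2^K-1$, and exhibits $\suc v$ otherwise. Let $W$ be the set of accepted vertices exhibited with positive probability under some $\mu_\alpha$. For the rest of this subsection we assume that $W$ contains no collision.

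Fix $c=(j,k)$ and a live reachable configuration at a time $t\ge t_c-2$. By Lemma \ref{lem:machine} it determines the goal of level $j$. If $W$ contains a vertex $v'$ with this index, we say that the \textbf{target exists} and put $\sigma_c=2w_k(v')-1$. In all other cases put $\sigma_c=1$. From time $t_c-2$ on, the sign $\sigma_c$ is constant along the live part of a run.

\begin{lemma}\label{lem:reward}
Except with probability $CM^2/B$, the path of column $c$ is good and has the following property. If either of its rewards is active, then at time $t_c-1$ the target exists and $\sigma_cz\ge M-\tau T$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:push} with $\sigma=\sigma_c$. The live agents of the tie ending at time $t$ use different signs with probability at most $E_t$. By Lemmas \ref{lem:tie} and \ref{lem:run},
\[
\E G_t\ge-4M/B-4MS_tE_t\ge-CM^2/B.
\]
Hence $\E G\le CM^2/B$.

Consider a good path, ignoring the null event that it exhibits an accepted vertex outside $W$. If the first reward is active, part 1 of Lemma \ref{lem:machine} shows that the target exists and is the candidate. It also shows that $\sigma_cz\ge\tau T$ at time $t_c-1$. No tie is broken, so $\sigma_cz\ge0$ at the decision time. The scaled gain in this reward is therefore $d$.

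If the second reward is active, level $j$ was the last level with decision $0$. The index of the exhibited vertex $\suc v$ is then the goal of level $j$. Thus the target exists, the signal is $\sigma_c$, and the scaled gain is again $d$.

Paths which are not good contribute at least $-CM^2/B$ to $\E G$. Since $d$ is a nonnegative integer, the probability of a good path having an active reward with $d\ne0$ is at most $CM^2/B$. When $d=0$ the rewarded agent has $\sigma_cz=M$. Following the unbroken ties back to time $t_c-1$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:sink}
If $W$ contains no collision, then except with probability $CM^2/B$, the path of any given column is a run which stays live and holds a sink after level $K$.
\end{proposition}

\begin{proof}
For $c=(j,k)$, call a reachable configuration at time $t_c$ \textbf{wrong} if $\lambda>(K+1-j)T$ and either the target does not exist or $\sigma_cy<6R$. Let $\rho_c$ be the largest probability of a wrong configuration among the agents at time $t_c$. We claim that
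\begin{equation}\label{eq:rho}
\rho_c\le CM^2/B+\sum_{c'>c}\rho_{c'}.
\end{equation}

Consider a path of column $c$ which satisfies Lemma \ref{lem:reward} and is not wrong at any time $t_{c'}$ with $c'>c$. Suppose it has $\lambda>(K+1-j)T$ at time $t_c-1$. Until a decision reduces $\lambda$, it has $\lambda>(K-j)T\ge0$. In particular it is live at the decision time of level $j$.

If $p>0$ there, the first reward is active. If $p=0$, the decision is $0$ and does not reduce $\lambda$. At every input step of the next level, if there is one, $\lambda$ then exceeds the threshold for that level. So the target exists and part 2 of Lemma \ref{lem:machine} applies. That level has decision $1$ and does not reduce $\lambda$ either. By induction the same holds for all later levels. The path stays live and $j$ is its last level with decision $0$, so the second reward is active.

Thus, except with the probability on the right of \eqref{eq:rho}, the action of $(t_c-1,c)$ has a reachable configuration and satisfies one of two conditions. Either $\lambda\le(K+1-j)T$, or the target exists and $\sigma_cz\ge M-\tau T$. In the second case any live action following it has $\sigma_cy\ge Y-T-2\ge6R$. In neither case can an action following it be wrong. Every agent at time $t_c$ follows $(t_c-1,c)$ except with probability $E_T$, so \eqref{eq:rho} holds.

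Downward induction gives $\rho_c\le2^DCM^2/B$, and we absorb $2^D$ into $C$. Hence any given path is good and never wrong, except with probability $CM^2/B$. Such a path starts with $\lambda=(K+2)T$. The preceding induction over levels shows that it stays live and that all its decisions are $1$. By part 3 of Lemma \ref{lem:machine} it ends at a sink.
\end{proof}

\subsection{Proof of the Theorem and Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:network} and Proposition \ref{prop:embed} to the network. This gives, in polynomial time, a polynomial game with utilities bounded in absolute value by $2$ and a number $\epsilon>0$. Every $\epsilon$-correlated equilibrium induces a $\delta$-stable local family. By Proposition \ref{prop:sink}, its set $W$ contains a collision or a sink.

For part 1, go through the listed points and all atoms of their lotteries, and collect the accepted vertices that these atoms exhibit. This takes polynomial time and produces a superset of $W$. Search it for a collision or a sink.

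For part 2, let the designated bit in Algorithm \ref{alg} be the requested one. Let $\chi(s_2)$ be the probability that the lottery of $s_2$ names an agent on side $2$ in the final idle period, with a live configuration and $q=1$. This is a polynomial with values in $[0,1]$.

At least $48\%$ of all agents are on side $2$ and in that period. Each is named with probability within $\delta$ of $1/J$, and $J\delta<1/1000$. There are no collisions, so Proposition \ref{prop:sink} gives $\int\chi\,d\pi\ge0.47$ if the bit is $1$ and $\int\chi\,d\pi\le0.01$ if it is $0$.

Replace the utilities by $u_1/100+0.98\chi$ and $u_2/100$, and replace $\epsilon$ by $\epsilon/100$. Since $\chi$ does not depend on the strategy of player $1$, the set of approximate equilibria is unchanged. The new utilities satisfy the stated bounds.
\end{proof}

\begin{corollary}
Consider algorithms whose input is a two-player polynomial game and $\epsilon>0$ in binary. Computing a finitely supported $\epsilon$-correlated equilibrium is UEOPL-hard. Moreover, unless Sink-of-Verifiable-Line can be solved in randomized polynomial time, no polynomial-time algorithm can always produce any of the following:
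\begin{enumerate}
\item the expected utility of player $1$ in some $\epsilon$-correlated equilibrium, to within $1/10$;
\item the joint moments of some $\epsilon$-correlated equilibrium, up to the degree of the utilities, to within $\epsilon$;
\item a circuit which samples from some $\epsilon$-correlated equilibrium.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from part 1 of Theorem \ref{thm:main} and Proposition \ref{prop:line} below. By part 2 of the theorem, item 1 reveals any chosen bit of the sink. Item 2 yields item 1 after decreasing $\epsilon$ according to the size of the coefficients. Item 3 reveals the bit with high probability by averaging utilities over samples.
\end{proof}

The same assumption excludes any semidefinite relaxation, constructible and solvable in polynomial time, whose feasible payoffs always lie within $1/10$ of correlated equilibrium payoffs. All these statements extend to more players by adding players with zero utility.

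\section{Future Work}

We do not know whether finding a finitely supported approximate correlated equilibrium of a polynomial game is PPAD-hard. Our proof pushes all copies of a guess toward one target, and this relies on the uniqueness of accepted vertices. The multiscale argument of \cite{adf2} needs no uniqueness, but it uses players who see many coordinates at once. Can the two methods be combined?

Our games have utilities which are far from concave in a player's own strategy. It would be interesting to know the complexity for many players with scalar strategies and concave utilities.

Finally, the adaptive discretization and moment methods of \cite{spo} perform well on small examples, whereas our games rely on an exponential hierarchy of stakes. A condition number or a smoothed analysis might explain when those methods converge quickly.

\appendix
\section{Unique lines and verifiable lines}

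The class UEOPL consists of the search problems reducible in polynomial time to the following one \cite{fgms}. We are given circuits $S,P$ on bit strings, with $P(0)=0\ne S(0)$, and a potential $\Phi$ with values in $\{0,\dots,2^K-1\}$ and $\Phi(0)=0$. We must find one of:
\begin{itemize}
\item[(U1)] $x$ with $P(S(x))\ne x$;
\item[(V1)] $x\ne S(x)$ with $P(S(x))=x$ and $\Phi(S(x))\le\Phi(x)$;
\item[(V2)] $x\ne0$ with $S(P(x))\ne x$;
\item[(V3)] distinct $x,x'$, neither fixed by $S$, with $\Phi(x)=\Phi(x')$ or $\Phi(x)<\Phi(x')<\Phi(S(x))$.
\end{itemize}

In Sink-of-Verifiable-Line we are given a circuit $S$, a string $x_0$, a number $L$ in binary, and a verifier. For $0\le i\le L$, the verifier is promised to accept $(i,x)$ exactly when $x=S^i(x_0)$. The task is to find $S^L(x_0)$. Bitansky, Paneth, and Rosen \cite{bpr} show that no randomized polynomial-time algorithm does this, assuming subexponentially secure indistinguishability obfuscation and injective one-way functions.

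The following reformulation is routine; similar reductions appear in \cite{fgms}.

\begin{proposition}\label{prop:line}
Every problem in UEOPL reduces to \textsc{Line}. Sink-of-Verifiable-Line reduces to instances of \textsc{Line} without collisions.
\end{proposition}

\begin{proof}
Call $x$ terminal if it satisfies (U1) or (V1). Accept the vertex $(i,x)$, of index $i$, if $\Phi(x)\le i$ and either $x$ is terminal or $i<\Phi(S(x))$. Then $(0,0)$ is accepted. Let $\suc(i,x)$ be $(i+1,x)$ if this is accepted, and $(i+1,S(x))$ otherwise.

Suppose $(i,x)$ is accepted and the second case applies. Then $x'=S(x)$ has $\Phi(x')=i+1$ and $P(x')=x\ne x'$. If $x'$ is not terminal, then $P(S(x'))=x'$, so $S(x')\ne x'$ and $\Phi(S(x'))>\Phi(x')$. In either case $(i+1,x')$ is accepted. A sink gives a terminal string. A collision gives a terminal string or a solution of type (V3).

For the second claim choose $2^K>L$. Accept $(i,x)$ if the verifier accepts $(\min\{i,L\},x)$. Let $\suc$ increment $i$, and also apply $S$ to $x$ when $i<L$.
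\end{proof}

\end{document}
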